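# Pinched submanifolds shrink to round points: a proof by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Andrews–Baker theorem on the mean curvature flow of quadratically pinched submanifolds. It covers every dimension $n\ge2$, every codimension, and the borderline pinching constant. One scalar comparison gives both the improvement of pinching and the gradient estimate, with a power gain. Convergence of the rescaled flow then follows by integrating in time. The proof uses no integral estimates and no blow-up argument.

## 1. Introduction

Let $M$ be a closed connected manifold of dimension $n\ge 2$. For an immersion of $M$ in $\mathbb R^{n+k}$, let $g$ be the induced metric, $h$ the second fundamental form, $H=\operatorname{tr}h$ the mean curvature vector, and $\mathring h=h-\frac1n gH$. Put
$$c=\min\Big\{\frac4{3n},\ \frac1{n-1}\Big\}.$$

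**Theorem** (Andrews–Baker [1]; Main Theorem 2 of Baker's thesis [2]). *Let $F_0:M\to\mathbb R^{n+k}$ be a smooth immersion with $H\neq0$ and $|h|^2\le c|H|^2$ everywhere. Then the flow $\partial_tF=H$ starting at $F_0$ has a unique smooth solution on a finite maximal interval $[0,T)$. As $t\to T$, the maps $F(\cdot,t)$ converge uniformly to a point $q$, and*
$$\tilde F=\frac{F-q}{\sqrt{2n(T-t)}}$$
*converges in $C^\infty$ to an embedding onto the unit sphere of an $(n+1)$-dimensional subspace. The flow normalised about $q$ to have constant area exists for all time and converges smoothly to a round $n$-sphere.*

### Previous proofs

The proof in [1, 2] follows Huisken's proof for convex hypersurfaces [7]. Its central estimate is $|\mathring h|\le C|H|^{1-\sigma}$. This is derived from a delicate lower bound for the nonlinearity in Simons' identity, a Poincaré-type inequality, $L^p$ estimates, the Michael–Simon Sobolev inequality and Stampacchia iteration. A separate gradient estimate and an analysis of the normalised flow follow.

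The simplest alternative I know is the method of Nguyen [11] and Baker–Nguyen [3], the latter written for a spherical background. It replaces the iteration by pointwise derivative estimates in the style of Huisken–Sinestrari [8], a blow-up, the strong maximum principle on the limit flow, and the classification of hypersurfaces with parallel second fundamental form. The blow-up shows that $|\mathring h|/|H|$ is small where $|H|$ is large, but gives no rate. Convergence of the maps $\tilde F$ needs a further argument.

Two recent papers treat larger curvature classes in higher dimensions. Chow [5], for $n\ge10$, uses codimension reduction, blow-up, rigidity of convex ancient solutions and uniqueness of compact tangent flows. Nguyen–Vogiatzi [12], for $n\ge5$, use blow-up and Naff's planarity estimate [10], and finish by applying the theorem above.

### What is new

The theorem is known; the contribution is the proof. Let $Q=c|H|^2-|h|^2$ and $A=\langle h,H/|H|\rangle$. We show that, for small $\varepsilon,\sigma>0$, the functions
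$$|\mathring h|^2+\varepsilon\,\frac{|\nabla h|^2}{Q}\qquad\text{and}\qquad Q^{1-\sigma}$$
are respectively a subsolution and a supersolution of the same linear equation
$$\partial_tu=\Delta u+2(1-\sigma)|A|^2u .$$
The central estimate and the gradient estimate follow at once. Adding further terms to the subsolution gives the same gain for all derivatives. These estimates are strong enough that the normalised flow needs no separate analysis.

The idea of adding $|\nabla h|^2$ to the pinching quantity, and using the antisymmetric part of $\nabla^2h$, is due to Baker [2, §4.7]. He applies it to the normalised flow of convex hypersurfaces, after curvature bounds have been obtained by iteration. He remarks that it would be desirable to use it on the unnormalised flow and avoid the integral estimates, but that he could do so only under very strong pinching. He also leaves open the required lower bound for $|\nabla^2h|$ in higher codimension. Two observations overcome these obstacles.

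1. The evolution of $|\nabla h|^2/Q$ contains a negative square, which is discarded in [3], and a negative quartic term. Together they control $|\nabla^2h|^2/Q$, with no prior bound on $\nabla h$ (Lemma 5).
2. The Hessian only has to control the part of $\mathring h$ in the direction of $H$, and this is a hypersurface computation. The reaction terms already control the rest (Lemmas 1 and 4).

Lemma 1 is the pinching computation of [1], with cruder matrix estimates that suffice here. Treating the commutator as a perturbation of the hypersurface case, as in Lemma 2, also appears in Lynch–Nguyen [9], where it is used for integral estimates. Both lemmas are proved below.

### Background

We use the weak and strong scalar maximum principles, elementary Riemannian geometry, and three standard facts, none of which involves pinching. Write $\Box=\partial_t-\Delta$. On normal-valued tensors, $\nabla$ and $\Delta$ use the normal connection.

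**(F1) Short-time existence** [13]. Every smooth immersion of a closed manifold is the initial value of a unique maximal smooth mean curvature flow.

**(F2) Evolution equations** [13]. Let $A_\alpha=\langle h,\nu_\alpha\rangle$ for an orthonormal normal frame $\nu_\alpha$. In an orthonormal tangent frame,
$$\partial_tg=-2\langle H,h\rangle,\qquad (\partial_tH)^\perp=\Delta H+\sum_{i,j}\langle H,h_{ij}\rangle h_{ij},$$
$$\Box|H|^2=-2|\nabla H|^2+2|\langle H,h\rangle|^2,$$
$$\Box|h|^2=-2|\nabla h|^2+2\sum_{\alpha,\beta}\Big(\langle A_\alpha,A_\beta\rangle^2+\big|[A_\alpha,A_\beta]\big|^2\Big),$$
$$\Box|\nabla^mh|^2\le-2|\nabla^{m+1}h|^2+C(n,k,m)\sum_{i+j+l=m}|\nabla^ih||\nabla^jh||\nabla^lh||\nabla^mh|.$$

**(F3) Convergence of metrics** ([6, §14], [4, Appendix A]). If a smooth family of metrics $\gamma(t)$, $0\le t<T$, on $M$ satisfies $\int_0^T\sup_M|\nabla^m\partial_t\gamma|_{\gamma}\,dt<\infty$ for every $m\ge0$, then it converges in $C^\infty$ to a smooth metric.

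From now on $F$ is the maximal flow starting at $F_0$. Since $\Box(|F|^2+2nt)=0$, the maximum principle gives $T<\infty$. The letters $C,\delta$ denote positive constants that may change from line to line. They may depend on $F_0$ and on the order of differentiation, but not on the point or the time.

## 2. Pinching is preserved

Where $H\ne0$, put $\nu=H/|H|$ and write
$$h=A\nu+B,\qquad B\perp\nu,\qquad a=|\mathring A|^2,\qquad b=|B|^2,$$
where $\mathring A$ is the trace-free part of $A$. Then $\operatorname{tr}A=|H|$ and $\operatorname{tr}B=0$, so
$$|\mathring h|^2=a+b,\qquad |A|^2=a+\tfrac1n|H|^2.$$
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A$.

**Lemma 1.** *Where $H\neq0$, set $D=\frac29|\nabla h|^2+6bQ+2b^2$. Then*
$$\Box Q\ge2|A|^2Q+D,\qquad \Box|\mathring h|^2\le2|A|^2|\mathring h|^2-D. \tag{1}$$

*Proof.* Let $S_{ijl}=g_{ij}\nabla_lH+g_{il}\nabla_jH+g_{jl}\nabla_iH$. Then $|S|^2=3(n+2)|\nabla H|^2$, and the Codazzi equation gives $\langle\nabla h,S\rangle=3|\nabla H|^2$. By Cauchy–Schwarz, $|\nabla H|^2\le\frac{n+2}3|\nabla h|^2$. Hence
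$$c|\nabla H|^2\le\tfrac{4(n+2)}{9n}|\nabla h|^2\le\tfrac89|\nabla h|^2 .$$

For symmetric matrices $X,Y$, in a basis where $X=\operatorname{diag}(x_i)$,
$$\langle X,Y\rangle^2+|[X,Y]|^2=\Big(\sum_ix_iY_{ii}\Big)^2+\sum_{i\ne j}(x_i-x_j)^2Y_{ij}^2\le2|X|^2|Y|^2 .$$
Take $\nu_1=\nu$. For $\alpha>1$ the matrix $A_\alpha$ is trace-free, so $A$ may be replaced by $\mathring A$ in $\langle A,A_\alpha\rangle$ and in $[A,A_\alpha]$. Therefore
$$\sum_{\alpha,\beta}\Big(\langle A_\alpha,A_\beta\rangle^2+|[A_\alpha,A_\beta]|^2\Big)\le|A|^4+4ab+2b^2 .$$

For $0\le s\le c$ put $Q_s=s|H|^2-|h|^2$, so that $s|H|^2-|A|^2=Q_s+b$. By (F2),
$$
\begin{aligned}
\Box Q_s&\ge\tfrac29|\nabla h|^2+2|A|^2(Q_s+b)-8ab-4b^2\\
&=\tfrac29|\nabla h|^2+2|A|^2Q_s+2b\big(\tfrac1n|H|^2-3a-2b\big).
\end{aligned}
$$
The last bracket equals $3\big(\frac4{3n}|H|^2-|h|^2\big)+b$, which is at least $3Q+b$. Thus $\Box Q_s\ge2|A|^2Q_s+D$. Now take $s=c$ and $s=1/n$, noting that $Q_{1/n}=-|\mathring h|^2$. ∎

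**Lemma 2.** *Where $H\ne0$, for all $i,j$,*
$$|\lambda_i\lambda_j(\lambda_i-\lambda_j)|\le2|\nabla^2h|+C|h|^2|B| . \tag{2}$$

*Proof.* Work in an orthonormal eigenbasis of $A$. Summing over $p$, the Ricci identity reads
$$\nabla_i\nabla_jh_{uv}-\nabla_j\nabla_ih_{uv}=R_{ijup}h_{pv}+R_{ijvp}h_{up}+R^\perp_{ij}h_{uv}=:P(h)_{ijuv}.$$
By the Gauss and Ricci equations,
$$R_{ijuv}=\langle h_{iu},h_{jv}\rangle-\langle h_{iv},h_{ju}\rangle,\qquad R^\perp_{ij}\xi=\langle h_{jp},\xi\rangle h_{ip}-\langle h_{ip},\xi\rangle h_{jp}.$$
So $P$ is a homogeneous cubic polynomial in $h$, and hence $|P(h)-P(A\nu)|\le C|h|^2|B|$.

When $A\nu$ is substituted for $h$, the expression for $R^\perp$ vanishes and $R_{ijij}=\lambda_i\lambda_j$ for $i\ne j$. Thus $P(A\nu)_{ijij}=\lambda_i\lambda_j(\lambda_j-\lambda_i)\nu$, with no summation. Since $|P(h)|\le2|\nabla^2h|$, (2) follows. ∎

**Lemma 3.** *$H$ vanishes nowhere on $M\times[0,T)$. On $M\times[T/2,T)$,*
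$$Q\ge\delta,\qquad \delta|H|^2\le Q\le c|H|^2. \tag{3}$$

*Proof.* Let $[0,t_1)$ be the maximal interval on which $H$ vanishes nowhere. There (1) gives $\Box Q\ge(2|A|^2+6b)Q$, so $Q\ge0$ by the maximum principle. Consequently $\Box Q\ge D\ge0$.

Suppose $Q$ vanishes somewhere at a time $t_0\in(0,t_1)$. By the strong maximum principle, $Q\equiv0$ on $M\times[0,t_0]$. Then $D\equiv0$ there, so $\nabla h\equiv0$ and $B\equiv0$. At a maximum point of $|F(\cdot,t_0)|^2$ we have $A(v,v)\langle\nu,F\rangle\le-|v|^2$ for all $v$, so no $\lambda_i$ is zero. By (2), all the $\lambda_i$ are equal at that point. Hence $Q=(c-\frac1n)|H|^2>0$ there, a contradiction.

So $Q>0$ for $0<t<t_1$, and $\min_MQ$ is nondecreasing. Since $c|H|^2\ge Q$, it follows that $t_1=T$, and $Q\ge\delta$ on $[T/2,T)$.

Choose $K$ with $|\mathring h|^2\le KQ$ at time $T/2$. By (1) and the maximum principle this inequality persists. Therefore $(c-\frac1n)|H|^2=Q+|\mathring h|^2\le(1+K)Q$. ∎

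## 3. The main estimate

In this section we work on $M\times[T/2,T)$, where $Q$, $|H|^2$ and $|h|^2$ are comparable by (3). In particular,
$$|\nabla Q|^2\le C|h|^2|\nabla h|^2\le CQ|\nabla h|^2. \tag{4}$$
Define
$$E_0=|\mathring h|^2,\qquad E_m=\frac{|\nabla^mh|^2}{Q^m}\quad(m\ge1).$$
Each of these scales like $|h|^2$. The second inequality in (1) gives
$$\Box E_0\le2|A|^2E_0-\tfrac29QE_1-6Qb. \tag{5}$$

**Lemma 4.** $E_0\le C(E_2+b)$.

*Proof.* For each $i$, Cauchy–Schwarz applied to the other $n-1$ eigenvalues gives
$$(n-1)|h|^2\ge(|H|-\lambda_i)^2\ge|H|^2-2\lambda_i|H|.$$
Since $c\le\frac1{n-1}$, we get $2\lambda_i|H|\ge(n-1)Q$. So $\lambda_i\ge\delta\sqrt Q$ by (3). Now (2) gives $(\lambda_i-\lambda_j)^2\le C(E_2+b)$. Finally, $E_0=\frac1n\sum_{i<j}(\lambda_i-\lambda_j)^2+b$. ∎

**Lemma 5.** $\Box E_1\le-\delta QE_2+CQE_1$.

*Proof.* For any function $u$,
$$\Box\frac uQ=\frac{\Box u}Q-\frac{u\,\Box Q}{Q^2}+\frac{2\langle\nabla u,\nabla Q\rangle}{Q^2}-\frac{2u|\nabla Q|^2}{Q^3}.$$
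Take $u=|\nabla h|^2$. Then $\Box u\le-2|\nabla^2h|^2+CQu$ by (F2), and $\Box Q\ge\frac29u$ by (1). Put $W=\nabla^2h-Q^{-1}\nabla Q\otimes\nabla h$. Completing the square gives
$$\Box E_1\le-\frac{2|W|^2}Q-\frac29E_1^2+CQE_1 .$$
The two negative terms together control $QE_2$, because by (4)
$$QE_2=\frac{|\nabla^2h|^2}Q\le\frac{2|W|^2}Q+\frac{2|\nabla Q|^2|\nabla h|^2}{Q^3}\le\frac{2|W|^2}Q+CE_1^2 .\qquad ∎$$

**Proposition 6.** *There are $\sigma\in(0,1)$ and constants $C_m$ such that, on $M\times[0,T)$,*
$$|\mathring h|\le C_0|H|^{1-\sigma},\qquad|\nabla^mh|\le C_m|H|^{m+1-\sigma}\quad(m\ge1). \tag{6}$$

*Proof.* On $[0,T/2]$ the bounds hold by compactness. On $[T/2,T)$ we must show that $E_m\le CQ^{1-\sigma}$ for each $m\ge0$.

*The cases $m=0,1$.* Let $\Phi_1=E_0+\varepsilon_1E_1$. By (5) and Lemma 5, if $\varepsilon_1>0$ is small enough, there is $\delta_1>0$ with
$$\Box\Phi_1\le2|A|^2E_0-2\delta_1Q(E_1+E_2+b).$$
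By Lemma 4 and $|A|^2\le CQ$, we can fix $\sigma\in(0,1)$ so small that $2\sigma|A|^2E_0\le\delta_1Q(E_2+b)$. Since $E_0\le\Phi_1$, this proves the case $m=1$ of
$$\Box\Phi_m\le2(1-\sigma)|A|^2\Phi_m-\delta_mQ(E_1+\dots+E_{m+1}). \tag{7}$$
On the other hand, (1) gives
$$\Box Q^{1-\sigma}=(1-\sigma)Q^{-\sigma}\Box Q+\sigma(1-\sigma)Q^{-1-\sigma}|\nabla Q|^2\ge2(1-\sigma)|A|^2Q^{1-\sigma}. \tag{8}$$
Choose $C$ with $\Phi_1\le CQ^{1-\sigma}$ at time $T/2$. By (7), (8) and the maximum principle, this inequality holds on $[T/2,T)$.

*Higher derivatives.* Let $m\ge2$. Suppose that $\Phi_{m-1}$ is a combination of $E_0,\dots,E_{m-1}$ with positive coefficients, and satisfies (7) with $m-1$ in place of $m$. The same comparison gives $\Phi_{m-1}\le CQ^{1-\sigma}\le CQ$. Hence
$$|\nabla^jh|^2\le CQ^{j+1}\quad(0\le j<m),\qquad|\nabla Q|^2\le CQ^3. \tag{9}$$
Since $\Box Q\ge0$, we have $\Box Q^{-m}\le0$. Therefore
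$$\Box E_m\le Q^{-m}\Box|\nabla^mh|^2+4mQ^{-m-1}|\nabla Q||\nabla^mh||\nabla^{m+1}h| .$$
By (9) and Young's inequality, the last term is at most $QE_{m+1}+CQE_m$.

Expand the first term using (F2). Its leading part is $-2QE_{m+1}$. In each remaining product, order the indices so that $i\ge j\ge l$. Then $i\ge1$ and $j,l<m$, so by (9) the product contributes at most $CQ\sqrt{E_iE_m}$. Altogether,
$$\Box E_m\le-QE_{m+1}+CQ(E_1+\dots+E_m).$$
So $\Phi_m=\Phi_{m-1}+\varepsilon_mE_m$ satisfies (7) for suitably small $\varepsilon_m,\delta_m>0$. Comparison with (8) gives $\Phi_m\le CQ^{1-\sigma}$, which completes the induction. ∎

## 4. Convergence

It remains to integrate (6). We use the following routine observation twice.

**Lemma 7.** *Let $X(\cdot,t)$, $0\le t<T$, be a smooth family of immersions of $M$ that converges uniformly as $t\to T$. Suppose that the induced metrics $\gamma$ satisfy the hypothesis of (F3), and that the second fundamental forms $h_X$ satisfy $\sup_{M\times[0,T)}|\nabla^mh_X|_\gamma<\infty$ for every $m\geq 0$. Then $X$ converges in $C^\infty$ to an immersion.*

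*Proof.* By (F3), $\gamma$ converges smoothly to a metric. In fixed local coordinates, the Gauss and Weingarten formulas read
$$\partial_i\partial_jX=\Gamma_{ij}^l\partial_lX+(h_X)_{ij},\qquad\partial_i\xi=\nabla_i\xi-\gamma^{jl}\langle\xi,(h_X)_{ij}\rangle\partial_lX$$
for normal fields $\xi$. By induction, every coordinate derivative of $X$ of positive order is a polynomial in $\partial X$, $\gamma^{-1}$, the coordinate derivatives of $\gamma$, and the components of the tensors $\nabla^mh_X$. All of these are bounded. By Arzelà–Ascoli, the uniform convergence improves to $C^\infty$ convergence. The limit induces the metric $\lim\gamma$, so it is an immersion. ∎

**Proof of the theorem.** First, $|H|$ is unbounded. Otherwise (6) would bound every $|\nabla^mh|$, and Lemma 7 would apply to $F$. Then (F1), applied to the limit immersion, would extend the flow past $T$.

Put
$$\rho=\frac n{|H|},\qquad r=\sqrt{2n(T-t)}.$$
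By Lemma 3, $\rho$ is bounded above. Note that $r'=-n/r$, and that $\int_t^Tr^{p-2}\,dt=r^p/(np)$ for $p>0$. Error terms are measured in the metric $g(t)$ and are uniform on $M\times[0,T)$.

Differentiating $\langle H,\partial_iF\rangle=0$ gives $\langle\partial_tH,\partial_iF\rangle=-\langle H,\nabla_iH\rangle$. Together with (F2) and (6), this yields
$$\partial_tg=-\frac{2n}{\rho^2}\,g+O(\rho^{\sigma-2}),\qquad\partial_tH=\frac n{\rho^2}H+O(\rho^{\sigma-3}). \tag{10}$$
From (10) and (6), respectively, we obtain
$$\partial_t\rho^2=-2n+O(\rho^\sigma),\qquad|\nabla\rho^{1-\sigma}|\le C. \tag{11}$$

*Step 1: the radius.* As in [6, 7], we use the Bonnet–Myers argument. Choose $(x_j,t_j)$ with $\rho_j=\rho(x_j,t_j)\to0$; then $t_j\to T$. By (11), $\rho/\rho_j\to1$ uniformly on the closed $g(t_j)$-ball of radius $4\rho_j$ about $x_j$. By (6) and the Gauss equation, the sectional curvatures on this ball are $(1+o(1))\rho_j^{-2}$.

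Since $4>\pi$, for large $j$ no geodesic of length $4\rho_j$ starting at $x_j$ is minimising. So the ball is all of $M$. Hence
$$\max_M\rho(\cdot,t_j)\to0,\qquad\operatorname{diam}(M,g(t_j))\to0 .$$
Integrate the first equation of (11) from $t$ to $t_j$ and let $j\to\infty$:
$$\rho^2=r^2+\int_t^TO(\rho^\sigma)\,dt .$$
Since $\rho$ is bounded, this gives $\rho\le Cr$. Substituting that bound back gives
$$\rho^2=r^2\big(1+O(r^\sigma)\big).$$
Thus $\rho$ and $r$ are comparable on $M\times[0,T)$, and (10) holds with $r$ in place of $\rho$.

*Step 2: the centre.* The speed $|\partial_tF|\le C/r$ is integrable in time, so $F$ converges uniformly. By Step 1 the limit is a single point $q$.

Let $Z=F+\frac{r^2}nH$. Then $Z\to q$, and by (10)
$$\partial_tZ=-H+\frac{r^2}n\,\partial_tH=O(r^{\sigma-1}).$$
Hence $Z-q=O(r^{1+\sigma})$. For $\tilde F=(F-q)/r$ it follows that
$$\partial_t\tilde F=\frac Hr+\frac{n(F-q)}{r^3}=\frac{n(Z-q)}{r^3}=O(r^{\sigma-2}).$$
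This is integrable in time, so $\tilde F$ converges uniformly to a map $\tilde F_T$.

*Step 3: smooth convergence.* The metric $\tilde g=r^{-2}g$ induced by $\tilde F$ satisfies
$$\partial_t\tilde g=2r^{-2}\big(nr^{-2}g-\langle H,h\rangle\big).$$
By (10) for $m=0$, and by (6) for $m\ge1$, we have $|\nabla^m\partial_t\tilde g|_{\tilde g}\le Cr^{\sigma-2}$, which is integrable in time. Also $|\nabla^m\tilde h|_{\tilde g}=r^{m+1}|\nabla^mh|\le C$ for each $m\ge0$. By Lemma 7, $\tilde F\to\tilde F_T$ in $C^\infty$, and $\tilde F_T$ is an immersion.

*Step 4: the limit.* As $t\to T$,
$$\tilde F+\frac{\tilde H}n=\frac{Z-q}r\to0,\qquad|\tilde H|=\frac{nr}\rho\to n,\qquad\Big|\tilde h-\frac1n\tilde g\tilde H\Big|_{\tilde g}=r|\mathring h|\to0 .$$
So $|\tilde F_T|=1$, and the second fundamental form of $\tilde F_T$ is $-\tilde g_T\tilde F_T$, where $\tilde g_T$ is its induced metric. Hence $\tilde F_T$ maps unit speed geodesics to solutions of $y''=-y$. For a fixed $x\in M$ and every unit vector $v\in T_xM$, this means
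$$\tilde F_T(\exp_xsv)=\cos s\;\tilde F_T(x)+\sin s\;d\tilde F_T(v).$$
Since $\exp_x$ is onto, the image of $\tilde F_T$ is the unit sphere of the $(n+1)$-dimensional space $\mathbb R\tilde F_T(x)\oplus d\tilde F_T(T_xM)$. An immersion of a closed connected $n$-manifold into $S^n$ is a covering, and hence a diffeomorphism because $n\ge2$. So $\tilde F_T$ is an embedding.

*Step 5: the area normalisation.* The normalised flow of [2], with origin at $q$, is $\psi\,(F-q)$, where
$$\psi(t)=\Big(\frac{\operatorname{vol}g(0)}{\operatorname{vol}g(t)}\Big)^{1/n},$$
and its time variable is $\int_0^t\psi^2$. By Step 3, $r\psi=(\operatorname{vol}g(0)/\operatorname{vol}\tilde g(t))^{1/n}$ has a finite positive limit. Since $\int_0^Tr^{-2}\,dt=\infty$, the normalised time tends to infinity. Finally, $\psi\,(F-q)=r\psi\tilde F$ converges smoothly to an embedding onto a round $n$-sphere. ∎

## References

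1. B. Andrews and C. Baker, *Mean curvature flow of pinched submanifolds to spheres*, J. Differential Geom. 85 (2010), 357–395.
2. C. Baker, *The mean curvature flow of submanifolds of high codimension*, PhD thesis, Australian National University, 2010; arXiv:1104.4409.
3. C. Baker and H. T. Nguyen, *Evolving pinched submanifolds of the sphere by mean curvature flow*, arXiv:2004.12259.
4. S. Brendle, *Ricci Flow and the Sphere Theorem*, Graduate Studies in Mathematics 111, Amer. Math. Soc., 2010.
5. T.-K. A. Chow, *Tensorial pinching by deforming curvature cones in higher codimension mean curvature flow*, arXiv:2610.25610.
6. R. S. Hamilton, *Three-manifolds with positive Ricci curvature*, J. Differential Geom. 17 (1982), 255–306.
7. G. Huisken, *Flow by mean curvature of convex surfaces into spheres*, J. Differential Geom. 20 (1984), 237–266.
8. G. Huisken and C. Sinestrari, *Mean curvature flow with surgeries of two-convex hypersurfaces*, Invent. Math. 175 (2009), 137–221.
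9. S. Lynch and H. T. Nguyen, *Convexity estimates for high codimension mean curvature flow*, arXiv:2006.05227.
10. K. Naff, *A planarity estimate for pinched solutions of mean curvature flow*, Duke Math. J. 171 (2022); arXiv:1906.08184.
11. H. T. Nguyen, *Cylindrical estimates for high codimension mean curvature flow*, arXiv:1805.11808.
12. H. T. Nguyen and A. A. Vogiatzi, *Quadratic convexity for closed and free boundary high codimension mean curvature flow*, arXiv:2611.24246.
13. K. Smoczyk, *Mean curvature flow in higher codimension: introduction and survey*, in Global Differential Geometry, Springer Proc. Math. 17, 2012, 231–274.
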